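\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\Large The lowest scale of leptogenesis for two-zero textures of\\
the right-handed neutrino mass matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study thermal leptogenesis in the type-I seesaw model with a diagonal Dirac mass matrix $M_{\rm D}=k\,{\rm diag}(1,r_2,r_3)$ and two zeros in the Majorana mass matrix $M_{\rm R}$. A recent scan over $0.1\le r_{2,3}\le10$, based on the decays of the lightest right-handed neutrino, found that $k\gtrsim10$ GeV is required. We treat all three heavy neutrinos analytically. For the classes $A_1$, $A_2$, $B_3$ and $B_4$ we obtain the flavored self-energy CP asymmetries in closed form, together with a lower bound on the leptogenesis scale that involves only low-energy quantities and assumes no mass hierarchy. For $A_1$ near $\delta=\pi$ and $A_2$ near $\delta=0$, this bound is proportional to $|\sin\delta|$ and is attained up to a constant factor. Smaller CP violation in oscillations therefore allows a \emph{lower} leptogenesis scale. In the same range of $r_{2,3}$, and for the favorable sign of $\sin\delta$, the smallest viable $k$ lies between $0.03$ and $0.43$ times $\sqrt{|\sin\delta|}$ GeV. With sufficient tuning the heavy masses reach about 10 TeV.
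\end{abstract}

\section{Introduction}

Oscillation experiments have determined two neutrino mass-squared differences and the three angles $\theta_{ij}$ of the mixing matrix $U$, for which we use the standard parameterization \cite{xing}. The Dirac phase $\delta$ is poorly known. For the normal ordering, $\delta=\pi$ lies within $1\sigma$ of the best fit \cite{nufit}. The lightest mass $m_0$ and the Majorana phases are unknown. Two zeros in the light mass matrix $M_\nu=U\,{\rm diag}(m_1,m_2,m_3)\,U^T$ \cite{zeros}, or in its inverse \cite{minors}, relate these unknowns to the measured parameters.

In the type-I seesaw model \cite{seesaw} one has $M_\nu=-M_{\rm D}M_{\rm R}^{-1}M_{\rm D}^T$. For diagonal $M_{\rm D}$, the zeros of $M_{\rm R}$ are those of $M_\nu^{-1}$. The decays of the heavy neutrinos $N_I$ can also generate the baryon asymmetry $Y_{\rm B}^{\rm obs}=8.69\times10^{-11}$ through leptogenesis \cite{FY}. Since two zeros leave only one physical phase, this asymmetry is tied to $\delta$.

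This connection has been studied for several realizations of two-zero textures \cite{KT,asai}. For the minimal $L_\mu-L_\tau$ texture, a numerical analysis with all three $N_I$ gave $M_1\gtrsim10^{11}$--$10^{12}$ GeV \cite{granelli}. The work closest to ours is that of Ma, Xu and Zhao \cite{MXZ}. They find five viable textures of $M_{\rm R}$, called $A_1$, $A_2$, $B_3$, $B_4$ and $B_6$, and scan
\begin{equation}
M_{\rm D}=D\equiv{\rm diag}(d_e,d_\mu,d_\tau)=k\,{\rm diag}(1,r_2,r_3)
\end{equation}
over $0.1\le r_{2,3}\le10$. From the decays of $N_1$ they conclude that $k\gtrsim10$ GeV. Of these classes, cosmological limits on the neutrino mass sum favor $A_1$ and $A_2$ \cite{kitagawa}.

The heavy spectrum of these models need not be hierarchical, so the Davidson--Ibarra bound \cite{DI} does not apply in general \cite{hambye}. Close masses enhance the CP asymmetries \cite{pilaftsis}, and an asymmetry produced by the heavier states can survive in a flavor to which $N_1$ couples weakly \cite{vives}. Akhmedov, Frigerio and Smirnov \cite{AFS} analyzed such level crossings for a quark-like $M_{\rm D}$, including the case $M_{ee}\simeq M_{e\mu}\simeq0$. We use these known mechanisms to determine how low the scale can be in two-zero textures. Our main results are the exact asymmetries in Eq.~(\ref{exact}), the bound in Eq.~(\ref{bound}), and the two-sided scaling law in Eq.~(\ref{main}).

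As in Ref.~\cite{MXZ}, we keep decays and inverse decays, take thermal initial abundances, and neglect scatterings, spectator processes and running. We use the one-loop asymmetries, which require mass splittings much larger than the widths. This condition is verified for the scaling law. All numbers are evaluations of the formulas given in the text.

Sections 2 and 3 treat a general diagonal $M_{\rm D}$, first the CP asymmetries and then the bound. Section 4 treats the special $M_{\rm D}$ for which two heavy levels cross. Section 5 is a summary.

\section{CP asymmetries for a general diagonal $M_{\rm D}$}

We write all formulas for $A_1$. Those for $A_2$, $B_3$ and $B_4$ follow by replacing $(e,\mu,\tau)$ with $(e,\tau,\mu)$, $(\mu,e,\tau)$ and $(\tau,e,\mu)$, respectively. With $X=-M_\nu^{-1}$,
\begin{equation}
M_{\rm R}=DXD=\begin{pmatrix}a&b&f\\ b&u&0\\ f&0&0\end{pmatrix},\qquad
M_\nu=\begin{pmatrix}0&0&M_{e\tau}\\0&M_{\mu\mu}&M_{\mu\tau}\\ M_{e\tau}&M_{\mu\tau}&M_{\tau\tau}\end{pmatrix}.
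\end{equation}
We choose the field phases so that $d_\alpha,b,f,u>0$. With $C_{ee}=M_{\mu\mu}M_{\tau\tau}-M_{\mu\tau}^2$, inversion gives
\begin{equation}
|a|=\frac{d_e^2|C_{ee}|}{|M_{e\tau}^2M_{\mu\mu}|},\quad
b=\frac{d_ed_\mu|M_{\mu\tau}|}{|M_{e\tau}M_{\mu\mu}|},\quad
f=\frac{d_ed_\tau}{|M_{e\tau}|},\quad
u=\frac{d_\mu^2}{|M_{\mu\mu}|}.
\label{entries}
\end{equation}
The physical phase appears in a combination that does not depend on $D$:
\begin{equation}
\zeta\equiv1-\frac{b^2}{au}=\frac{M_{\mu\mu}M_{\tau\tau}}{C_{ee}}\equiv q^2e^{{\rm i}\phi},\qquad
w\equiv\frac{au}{b^2}=\frac1{1-\zeta},
\end{equation}
where $q>0$.

For $H=M_\nu M_\nu^\dagger$, Jarlskog's identity \cite{jarlskog} reads ${\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})=J\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}$, with $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$. Its left-hand side equals $|M_{e\tau}|^2{\rm Im}(M_{\mu\mu}M_{\tau\tau}M_{\mu\tau}^{*2})$. Hence
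\begin{equation}
\sin\phi=-\frac{J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}}{|M_{e\tau}^2M_{\mu\mu}M_{\tau\tau}C_{ee}|},
\label{phiJ}
\end{equation}
with the opposite sign for an odd permutation of flavors. For $M_{\rm R}^\dagger M_{\rm R}$ the same triple product has imaginary part $b^2f^2u\,{\rm Im}\,a$. Thus $J\ne0$, which we assume, forbids equal heavy masses for every $D$.

Let $V^TM_{\rm R}V=\widehat M={\rm diag}(M_1,M_2,M_3)$ with $V$ unitary, and $h=V^\dagger D^2V$. The washout parameters are
\begin{equation}
K_{I\alpha}=\frac{d_\alpha^2|V_{\alpha I}|^2}{M_Im_*},\qquad K_I=\sum_\alpha K_{I\alpha},\qquad m_*=1.08\ {\rm meV}.
\end{equation}
The CP asymmetries $\varepsilon_{I\alpha}=\varepsilon^{\rm s}_{I\alpha}+\varepsilon^{\rm v}_{I\alpha}$ have the self-energy and vertex parts \cite{CRV}
\begin{align}
\varepsilon^{\rm s}_{I\alpha}&=\frac{d_\alpha^2}{8\pi v^2h_{II}}\sum_{L\ne I}
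\frac{M_I\,{\rm Im}\left[V^*_{\alpha I}V_{\alpha L}(M_Lh_{IL}+M_Ih_{LI})\right]}{M_I^2-M_L^2},\label{self}\\
\varepsilon^{\rm v}_{I\alpha}&=\frac{d_\alpha^2}{8\pi v^2h_{II}}\sum_{L\ne I}
{\rm Im}\left[V^*_{\alpha I}V_{\alpha L}h_{IL}\right]F\!\left(\frac{M_L^2}{M_I^2}\right),\label{vertex}
\end{align}
where $v=174$ GeV and $F(x)=\sqrt x\,[1-(1+x)\ln(1+1/x)]$.

\paragraph{The self-energy part as a derivative.}
Consider the auxiliary deformation $M_{\rm R}\to e^{\ell D^2}M_{\rm R}e^{\ell D^2}$, and let a dot denote ${\rm d}/{\rm d}\ell$ at $\ell=0$. Write $\dot V=V\Omega$ with $\Omega^\dagger=-\Omega$. The derivative of $\widehat M$ is $(\Omega+h)^T\widehat M+\widehat M(\Omega+h)$, and it must be real and diagonal. This gives
\begin{equation}
\dot M_I=2M_Ih_{II},\qquad \Omega_{II}=0,\qquad
(\Omega+h)_{LI}=\frac{2M_I(M_Lh_{IL}+M_Ih_{LI})}{M_I^2-M_L^2}\quad(L\ne I).
\end{equation}
Put $\vartheta_{\alpha I}=\arg V_{\alpha I}$. Since $(Vh)_{\alpha I}=d_\alpha^2V_{\alpha I}$, we have
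\[
|V_{\alpha I}|^2\dot\vartheta_{\alpha I}={\rm Im}\sum_LV_{\alpha I}^*V_{\alpha L}(\Omega+h)_{LI}.
\]
Comparison with Eq.~(\ref{self}) yields
\begin{equation}
\varepsilon^{\rm s}_{I\alpha}=\frac{m_*M_I}{8\pi v^2}K_{I\alpha}\lambda_{I\alpha},\qquad
\lambda_{I\alpha}=\frac{\dot\vartheta_{\alpha I}}{2h_{II}},\qquad
\sum_\alpha|V_{\alpha I}|^2\lambda_{I\alpha}=0 .
\label{deriv}
\end{equation}
The sum rule expresses $\Omega_{II}=0$.

\paragraph{Closed form.}
Fix $I$, and drop this index from the column $V_\alpha$ and its phases. The column satisfies
\begin{equation}
aV_e+bV_\mu+fV_\tau=M_IV_e^*,\qquad bV_e+uV_\mu=M_IV_\mu^*,\qquad fV_e=M_IV_\tau^* .
\label{eig}
\end{equation}
These equations show that no component vanishes. Define
\[
\xi=M_I^2/u^2,\qquad E=V_e^*/V_e,\qquad t=uV_\mu/(bV_e).
\]
The third equation gives $\vartheta_\tau=-\vartheta_e$. The second reads $1+t=\sqrt\xi Et^*$. Combining it with its conjugate gives $(\xi-1)t=1+\sqrt\xi E$. After $V_\tau$ is eliminated, the first equation states that $(w+t)/E$ is real. Multiplying by $\xi-1$, we find
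\begin{equation}
1+w(\xi-1)=w(\xi-\zeta)=gE
\label{key}
\end{equation}
with $g$ real and nonzero.

The deformation preserves the zeros, our phase convention, $w$ and $\zeta$. By Eq.~(\ref{key}), $2\vartheta_e=-\arg(\xi-\zeta)+{\rm const}$, so $\vartheta_e$ changes only through $\xi$. From $\dot u=2d_\mu^2u$ we get $\dot\xi=4(h_{II}-d_\mu^2)\xi$. This determines $\lambda_{Ie}$ and $\lambda_{I\tau}$, and the sum rule supplies $\lambda_{I\mu}$:
\begin{equation}
\boxed{\begin{gathered}
(\lambda_{Ie},\lambda_{I\mu},\lambda_{I\tau})=\left(1-\frac{d_\mu^2}{h_{II}}\right)\Lambda\;(-1,\,R,\,1),\\
\Lambda=\frac{\xi\,{\rm Im}\,\zeta}{|\xi-\zeta|^2},\qquad R=\frac{|V_e|^2-|V_\tau|^2}{|V_\mu|^2}.
\end{gathered}}
\label{exact}
\end{equation}
No expansion in mass ratios has been made. The resonant denominators of Eq.~(\ref{self}) have combined into the distance from the positive number $\xi$ to the low-energy quantity $\zeta$.

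\paragraph{A bound on the self-energy part.}
The imaginary part of Eq.~(\ref{key}) gives ${\rm Im}\,t=\sqrt\xi\,{\rm Im}\,w/g$. This also holds at $\xi=1$, where $E=g=-1$ and $w+t$ is real. Since ${\rm Im}\,w=|w|^2{\rm Im}\,\zeta$ and $|g|=|w||\xi-\zeta|$, it follows that
\begin{equation}
\Lambda=\frac{\sqrt\xi}{g}\,{\rm Im}\,t=\frac{({\rm Im}\,t)^2}{{\rm Im}\,w}.
\label{Lt}
\end{equation}
Multiplying the first two equations in (\ref{eig}) by $V_e$ and $V_\mu$, respectively, gives
\[
M_I(|V_e|^2-|V_\tau|^2)=\frac{b^2}{u}V_e^2(w+t),\qquad M_I|V_\mu|^2=\frac{b^2}{u}V_e^2\,t(1+t).
\]
Therefore $R=w/t+(1-w)/(1+t)$. Both $|t|$ and $|1+t|$ are at least $|{\rm Im}\,t|$, so $|R\,{\rm Im}\,t|\le|w|+|1-w|=|w|(1+q^2)$.

Now put $s=2|\sin(\phi/2)|$ and $\sigma=q\sqrt\xi/|\xi-\zeta|$. The identity $|\xi-\zeta|^2=(\xi-q^2)^2+\xi q^2s^2$ implies $\sigma\le1/s$ and $\sigma|q/\sqrt\xi-1|\le1$. With Eq.~(\ref{Lt}) we obtain
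\begin{equation}
|\Lambda|=\sigma^2|\sin\phi|\le\sigma,\qquad |R\Lambda|\le(q+1/q)\,\sigma .
\end{equation}

The vectors $\psi_I$ with components $d_\alpha V_{\alpha I}/\sqrt{M_I}$ obey $\psi_I^TX\psi_I=1$. This gives the familiar inequality $m_*K_I=\|\psi_I\|^2\ge m_0$ \cite{FHY}. Using Eq.~(\ref{entries}),
\begin{equation}
\frac{d_\mu^2}{h_{II}}=\frac{|M_{\mu\mu}|}{\sqrt\xi\,m_*K_I}\le\frac{\gamma q}{\sqrt\xi},\qquad \gamma\equiv\frac{|M_{\mu\mu}|}{q\,m_0}.
\end{equation}
Hence $|1-d_\mu^2/h_{II}|\le\max(1,\gamma-1)+\gamma|q/\sqrt\xi-1|$. Altogether, for every $D$ and $I$,
\begin{equation}
|\lambda_{Ie}|=|\lambda_{I\tau}|\le B,\qquad|\lambda_{I\mu}|\le\Big(q+\frac1q\Big)B,\qquad
B\equiv\frac{\max(1,\gamma-1)}{2|\sin(\phi/2)|}+\gamma .
\label{sbound}
\end{equation}

\paragraph{A bound on the vertex part.}
Inserting $-\sqrt xF(x)=\int_0^1{\rm d}y\,(1-y)\,x/(x+y)$ into Eq.~(\ref{vertex}) gives
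\begin{equation}
\varepsilon^{\rm v}_{I\alpha}=-\frac{M_I}{8\pi v^2\|\psi_I\|^2}\int_0^1{\rm d}y\,(1-y)\,
{\rm Im}\left\{\psi_{\alpha I}^*\left[{\cal M}(yM_I^2)\psi_I^*\right]_\alpha\right\},
\label{vint}
\end{equation}
where
\[
{\cal M}(Q^2)=\sum_L\frac{M_L^2\,\psi_L\psi_L^T}{M_L^2+Q^2}=D(M_{\rm R}^\dagger M_{\rm R}+Q^2)^{-1}M_{\rm R}^\dagger D .
\]
The added term $L=I$ has no imaginary part in Eq.~(\ref{vint}).

Treating the nine entries of $X$ and their conjugates as independent, we have ${\cal M}_{\alpha\beta}=\partial\ln{\cal Z}/\partial X_{\beta\alpha}$ with ${\cal Z}=\det(M_{\rm R}^\dagger M_{\rm R}+Q^2)$. By the Cauchy--Binet formula,
\begin{equation}
{\cal Z}=\sum_{|S|=|S'|}Q^{2(3-|S|)}\,|\det X_{SS'}|^2\prod_{\alpha\in S}d_\alpha^2\prod_{\beta\in S'}d_\beta^2 ,
\end{equation}
where $S$ and $S'$ are sets of flavors. Differentiation shows that ${\cal M}$ is a convex combination of the zero matrix and the inverses of the nonsingular square submatrices $X_{SS'}$, padded with zeros. (This argument is known from weighted least squares \cite{BT}.) Let $\hat m$ be the largest operator norm of these inverses. It depends only on $M_\nu$, and $\|{\cal M}\|\le\hat m$. Equation~(\ref{vint}) then gives
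\begin{equation}
|\varepsilon^{\rm v}_{I\alpha}|\le\frac{M_I}{8\pi v^2}\sqrt{\frac{K_{I\alpha}}{K_I}}\;\mu_{I\alpha}
\quad\text{for some }\mu_{I\alpha}\text{ with}\quad\sum_\alpha\mu_{I\alpha}^2\le\frac{\hat m^2}{4}.
\label{vbound}
\end{equation}

\section{Leptogenesis scale for a general diagonal $M_{\rm D}$}

Let any subset of the $N_I$ start in equilibrium and the others be absent. Let $M$ be the largest mass in this subset, over which all sums on $I$ now run. Write $z_I=M_I/T$ and $n_{\rm eq}(z)=z^2{\cal K}_2(z)/2$, where ${\cal K}_j$ are modified Bessel functions. The flavored Boltzmann equations \cite{BDP,flavor} give
\begin{gather}
\frac{{\rm d}n_I}{{\rm d}z_I}=-K_Iz_I\frac{{\cal K}_1(z_I)}{{\cal K}_2(z_I)}(n_I-n_{\rm eq}),\qquad n_I(0)=1,\nonumber\\
Y_{\rm B}=c\,r\sum_{I,\alpha}\varepsilon_{I\alpha}\kappa_{I\alpha},\qquad
\kappa_{I\alpha}=\int(-{\rm d}n_I)\,e^{-W_\alpha},\label{BE}\\
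W_\alpha=\sum_IK_{I\alpha}\,\omega(z_I),\qquad\omega(z)=\frac14\int_z^\infty y^3{\cal K}_1(y)\,{\rm d}y ,\nonumber
\end{gather}
with $c=-28/79$ and $r=3.9\times10^{-3}$. The natural unit of mass is
\begin{equation}
M_0=\frac{8\pi v^2\,Y_{\rm B}^{\rm obs}}{|c|\,r\,m_*}=4.43\times10^{10}\ {\rm GeV}.
\end{equation}

We first bound the efficiency factors, assuming $K_0\equiv m_0/m_*>1$, as is the case for these classes. The function $p(y)=y^2{\cal K}_1(y)/2=-n_{\rm eq}'(y)$ is a probability density with mean $3\pi/4$ and second moment 8. Since $\omega(z)=\frac12\int_z^\infty yp\,{\rm d}y$,
\begin{equation}
\tfrac12\max(z,3\pi/4)\,n_{\rm eq}(z)\le\omega(z)\le3\pi/8 .
\label{omega}
\end{equation}
The ratio $\nu=n_I/n_{\rm eq}$ obeys $\nu'=({\cal K}_1/{\cal K}_2)[\nu-K_Iz(\nu-1)]$. It cannot fall below 1, so $n_I$ decreases. For $z\le1$ it is at most $1/n_{\rm eq}(1)<1.24$. For $z\ge1$ it decreases whenever it exceeds $K_0/(K_0-1)$. Thus
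\begin{equation}
n_{\rm eq}\le n_I\le\bar\nu\,n_{\rm eq},\qquad\bar\nu=\max\Big(1.24,\frac{K_0}{K_0-1}\Big).
\label{nu}
\end{equation}

Set $\eta=8\bar\nu/(3\pi)$ and $S_\alpha=\sum_IK_{I\alpha}n_I$. Equations~(\ref{omega}) and (\ref{nu}) give $W_\alpha\ge S_\alpha/\eta$. Each $-{\rm d}n_I$ is a probability measure, so also $\kappa_{I\alpha}^2\le\int(-{\rm d}n_I)e^{-2W_\alpha}$. Taking $S_\alpha$ as the integration variable, we find
\begin{equation}
\sum_IK_{I\alpha}\kappa_{I\alpha}\le\eta,\qquad\sum_IK_{I\alpha}\kappa_{I\alpha}^2\le\frac\eta2 .
\label{eff}
\end{equation}
We combine the first inequality with Eq.~(\ref{sbound}). The second is combined with Eq.~(\ref{vbound}) by the Cauchy--Schwarz inequality, using $\sum_I1/K_I\le3/K_0$. The result is
\begin{equation}
\boxed{\frac{|Y_{\rm B}|}{Y_{\rm B}^{\rm obs}}\le\frac M{M_0}\left[\eta\Big(2+q+\frac1q\Big)B+\frac{3\hat m}{2m_*}\sqrt{\frac{\eta}{2K_0}}\right].}
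\label{bound}
\end{equation}
The bracket contains only low-energy quantities, so $M_0$ divided by it is a lower bound on $M$ for all $k$, $r_2$ and $r_3$. The proof is unchanged if flavors are merged by adding their $\varepsilon$'s and $K$'s, as is done above $10^9$ GeV in Ref.~\cite{MXZ}.

We now evaluate the bound for $A_1$, with the inputs used in Ref.~\cite{MXZ}:
\begin{gather*}
s_{12}^2=0.303,\qquad s_{13}^2=0.02203,\\
\Delta m^2_{21}=7.41\times10^{-5}\ {\rm eV}^2,\qquad\Delta m^2_{31}=2.511\times10^{-3}\ {\rm eV}^2 .
\end{gather*}
The first row of $M_\nu U^*=U\,{\rm diag}(m_i)$ reads $m_iU_{ei}=M_{e\tau}U_{\tau i}^*$. It fixes the Majorana phases and gives the known ratios \cite{zeros}
\begin{equation}
\frac{m_1}{m_3}=\frac{s_{13}}{c_{13}^2}\left|t_{12}t_{23}-s_{13}e^{-{\rm i}\delta}\right|,\qquad
\frac{m_2}{m_3}=\frac{s_{13}}{c_{13}^2}\left|\frac{t_{23}}{t_{12}}+s_{13}e^{-{\rm i}\delta}\right|,
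\end{equation}
where $t_{ij}=\tan\theta_{ij}$. For each $\delta$, the mass-squared differences then determine $\theta_{23}$ and $M_\nu$. Table~1 shows two cases. In both, $\theta_{23}$ lies in its $3\sigma$ range \cite{nufit}.

\begin{table}[t]\centering
\begin{tabular}{c|cc}\hline\hline
&$\delta\to\pi$&$\delta=4\pi/3$\\\hline
$s_{23}^2$&0.507&0.456\\
$m_1,\ m_2,\ m_3$&6.259, 10.64, 50.50&5.275, 10.10, 50.39\\
$|M_{e\tau}|,\ |M_{\mu\mu}|$&10.79, 28.89&10.25, 25.53\\
$|M_{\mu\tau}|,\ |M_{\tau\tau}|$&21.90, 26.00&22.94, 27.46\\
$|C_{ee}|$&271.2&271.2\\
$q^2$&2.769&2.585\\
$\phi$&$-0.638\sin\delta$&0.711\\
$\gamma,\ \eta$&2.774, 1.053&3.011, 1.067\\\hline\hline
\end{tabular}
\caption{Low-energy quantities for $A_1$. Masses are in meV and $C_{ee}$ is in meV$^2$.}
\end{table}

To find $\hat m$, note that the inverse $1\times1$ submatrices of $X$ can be read from Eq.~(\ref{entries}). The inverse $2\times2$ submatrices are, up to sign, the Schur complements of $M_\nu$ with respect to its nonzero entries. In both columns of Table~1, the largest Frobenius norm among these is $(|M_{e\tau}|^2+|M_{\mu\mu}|^2+|M_{\mu\tau}|^2)^{1/2}<38$ meV. Hence $\hat m=\|M_\nu\|=m_3$, and successful leptogenesis requires
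\begin{equation}
M\ge8.8\times10^8\ {\rm GeV}\quad(\delta=4\pi/3),\qquad
M\gtrsim\frac{M_0}{12.5/|\sin\delta|+34}\quad(\delta\to\pi).
\label{numbers}
\end{equation}
The second bound vanishes as CP is restored. We next show that this behavior is realized.

\section{$M_{\rm D}$ at a level crossing}

At $\delta=\pi$, $\zeta=q^2>1$ and $M_{\rm R}$ is real. In the order $(\tau,e,\mu)$ it is tridiagonal with nonzero off-diagonal entries, so its eigenvalues are distinct. Two masses can therefore coincide only through a pair of eigenvalues $\pm M$. The third eigenvalue is then $a+u$, and the other two coefficients of the characteristic polynomial require
\[
M^2=b^2+f^2-au,\qquad M^2(a+u)=uf^2 .
\]
All solutions are given by
\begin{equation}
a=-\beta u,\quad b^2=\beta(\zeta-1)u^2,\quad f^2=\zeta(1-\beta)u^2,\quad M=qu,\qquad0<\beta<1 .
\end{equation}
The remaining mass is $M_1=(1-\beta)u<M$, so it is $N_2$ and $N_3$ that cross. By Eq.~(\ref{entries}), the crossing takes place on the curve
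\begin{equation}
r_2^2=\frac{|C_{ee}|}{\beta|M_{e\tau}|^2}=\frac{2.329}\beta,\qquad
r_3^2=\zeta(1-\beta)\left|\frac{M_{e\tau}}{M_{\mu\mu}}\right|^2r_2^4=0.3864\,(1-\beta)\,r_2^4 ,
\label{curve}
\end{equation}
which passes through the range scanned in Ref.~\cite{MXZ}. On it, $k^2/M=|M_{\mu\mu}|/(q\,r_2^2)$.

An eigenvalue $y$ has the eigenvector $(1,\,b/(y-u),\,f/y)$. Let $V_\pm$ be the normalized real eigenvectors for $\pm M$, and $x_\pm$ their electron components. With $Z=\zeta-(1-\beta)^2$,
\begin{equation}
x_\pm^2=\frac{q\mp1}{2(q\mp1\pm\beta)},\qquad
P_\alpha\equiv|V_{\alpha1}|^2=\frac{\big(\beta(1-\beta),\ (\zeta-1)(1-\beta),\ \zeta\beta\big)_\alpha}{Z}.
\end{equation}

Now move $\delta$ away from $\pi$ at fixed $D$. Reversing $\delta-\pi$ conjugates $M_\nu$, so ${\rm Re}\,M_{\rm R}$ changes only at order $\phi^2$. The sole first-order change is
\[
{\rm Im}\,a=\frac{b^2}{u}\,{\rm Im}\,w\simeq\frac{\beta\zeta u\,\phi}{\zeta-1}.
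\]
In the basis $(V_+,{\rm i}V_-)$ it adds a real off-diagonal entry $-x_+x_-{\rm Im}\,a$ to the mass matrix of the pair. The imaginary diagonal entries and the mixing with $N_1$ are removed by a unitary matrix $1+O(\phi)$. Up to relative corrections of order $\phi$, the two eigenstates are therefore $(V_+\pm{\rm i}V_-)/\sqrt2$, with
\begin{equation}
\frac{M_3-M_2}M=\frac{2|x_+x_-{\rm Im}\,a|}{M}=\frac{\beta q|\phi|}{\sqrt{(\zeta-1)Z}}.
\label{split}
\end{equation}

Both states have $|V_\alpha|^2=(1-P_\alpha)/2$. They thus share the values
\begin{gather}
h_{II}=\frac12\sum_\alpha d_\alpha^2(1-P_\alpha),\qquad R=\frac{P_\tau-P_e}{1-P_\mu},\nonumber\\
\sin^22\vartheta_e=\frac{4x_+^2x_-^2}{(x_+^2+x_-^2)^2}=\frac{\zeta-1}{Z(1-P_e)^2}.
\end{gather}
Inserting $\xi\simeq\zeta$ and ${\rm Im}\,t=\sqrt\xi\,{\rm Im}\,E/(\xi-1)$ into Eq.~(\ref{Lt}) gives
\begin{equation}
\Lambda=\frac{\sin^22\vartheta_e}{\phi}\,[1+O(\phi)] .
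\end{equation}
The asymmetries of $N_2$ and $N_3$ have the same sign and grow as $1/\sin\delta$. The reason is that the CP phase also sets their splitting. The vertex terms stay bounded by Eq.~(\ref{vbound}), and $\lambda_{1\alpha}=O(\phi)$.

Write $\bar K_\alpha=K_{2\alpha}+K_{3\alpha}$ and $\kappa_\alpha=\kappa_{2\alpha}\simeq\kappa_{3\alpha}$. In the three-flavor regime, Eqs.~(\ref{deriv}), (\ref{exact}) and (\ref{BE}) become
\begin{equation}
\begin{gathered}
\frac{Y_{\rm B}}{Y_{\rm B}^{\rm obs}}=\frac M{M_0}\Big(1-\frac{d_\mu^2}{h_{22}}\Big)\frac{\sin^22\vartheta_e}{\phi}\;\Xi\;[1+O(\phi)],\\
\Xi=\bar K_e\kappa_e-R\bar K_\mu\kappa_\mu-\bar K_\tau\kappa_\tau .
\end{gathered}
\label{YB}
\end{equation}

It remains to show that $\Xi$ is not small. We do this for the two points in Table~2, without assuming $M_1\ll M$. At both points $N_1$ couples weakly to electrons and strongly to the other flavors.

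For $\kappa_e$, Jensen's inequality gives $\ln\kappa_e\ge-\int(-{\rm d}n_2)W_e$. The contribution of $N_1$ to this integral is at most $3\pi K_{1e}/8$. Integrating by parts and using $n_2\ge n_{\rm eq}$, that of the pair is at most $\frac12\bar K_e\int z\,(1-n_{\rm eq})\,p\,{\rm d}z$. Under the density $p$, the variable $1-n_{\rm eq}$ is uniform on $[0,1]$. Bounding its covariance with $z$ by the product of standard deviations, the last integral is at most
\[
\frac{3\pi}8+\sqrt{\frac{8-9\pi^2/16}{12}}<1.63 .
\]
Hence
\begin{equation}
\kappa_e\ge\exp\left(-\tfrac{3\pi}8K_{1e}-0.815\,\bar K_e\right).
\label{ke}
\end{equation}

For $\alpha=\mu,\tau$ we keep only the washout by $N_1$ and split the integral for $\kappa_\alpha$ at $z_1=z_a$ and $z_1=z_b$, with $z_a<z_b$:
\begin{equation}
\kappa_\alpha\le e^{-K_{1\alpha}\omega(z_a)}+n_2(z_aM/M_1)\,e^{-K_{1\alpha}\omega(z_b)}+n_2(z_bM/M_1).
\label{kmt}
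\end{equation}
Here $n_2\le1.24\,n_{\rm eq}$ by Eq.~(\ref{nu}). Equation~(\ref{omega}) gives $\omega(2)>0.507$, $\omega(4)>0.278$ and $\omega(6)>0.0913$. The resulting bounds are listed in Table~2.

\begin{table}[t]\centering
\begin{tabular}{c|cc}\hline\hline
&Point I&Point II\\\hline
$\beta,\ r_2,\ r_3$&0.1456, 4, 9.193&0.5, 2.158, 2.047\\
$M_1/M$&0.5135&0.3005\\
$k^2/M$ (meV)&1.085&3.727\\
$P_e,\ P_\mu,\ P_\tau$&0.0610, 0.7413, 0.1977&0.0993, 0.3511, 0.5496\\
$K_{1e},\ K_{1\mu},\ K_{1\tau}$&0.119, 23.2, 32.7&1.140, 18.8, 26.5\\
$\bar K_e,\ \bar K_\mu,\ \bar K_\tau$&0.943, 4.16, 68.1&3.108, 10.4, 6.52\\
$1-d_\mu^2/h_{22}$&$0.561$&$-0.603$\\
$\sin^22\vartheta_e,\ R$&0.984, 0.528&0.866, 0.694\\
$(M_3-M_2)/(M|\sin\delta|)$&0.081&0.25\\\hline
$z_a,\ z_b$&4, 6&2, 4\\
$n_2$ at $z_1=z_a$&$<8.8\times10^{-3}$&$<2.24\times10^{-2}$\\
$n_2$ at $z_1=z_b$&$<3.1\times10^{-4}$&$<7.2\times10^{-5}$\\
$\kappa_e$&$>0.402$&$>0.0207$\\
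$\kappa_\mu$&$<3.0\times10^{-3}$&$<2.7\times10^{-4}$\\
$\kappa_\tau$&$<8.8\times10^{-4}$&$<9\times10^{-5}$\\
$\Xi$&$>0.31$&$>0.061$\\\hline\hline
\end{tabular}
\caption{Two points on the curve (\ref{curve}). The efficiency bounds follow from Eqs.~(\ref{ke}) and (\ref{kmt}).}
\end{table}

Since $\phi\simeq-0.638\sin\delta$, point I gives a positive asymmetry for $\sin\delta<0$, and point II does so for $\sin\delta>0$. At leading order, Eq.~(\ref{YB}) gives
\begin{equation}
\frac{Y_{\rm B}}{Y_{\rm B}^{\rm obs}}\ge\frac{M}{M_0|\sin\delta|}\times\begin{cases}0.268&\text{(point I)},\\0.0499&\text{(point II)}.\end{cases}
\label{lower}
\end{equation}
At fixed $r_{2,3}$, both $Y_{\rm B}$ and $M$ are proportional to $k^2$. The observed value is therefore reached at or below the mass for which the right-hand side equals 1.

Let $M_{\min}$ and $k_{\min}$ be the smallest $M$ and $k$ that reproduce $Y_{\rm B}^{\rm obs}$ with $0.1\le r_{2,3}\le10$. Equation~(\ref{lower}) bounds them from above, and Eq.~(\ref{numbers}) bounds $M_{\min}$ from below. In this range, the Frobenius norm of $M_{\rm R}$ gives $M_3\le3.84\,k^2/{\rm meV}$, which bounds $k_{\min}$ from below. For $A_1$, at leading order in $\delta-\pi$, we arrive at
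\begin{equation}
\boxed{\begin{aligned}
3.5\times10^9\le\frac{M_{\min}}{|\sin\delta|\ {\rm GeV}}&\le\begin{cases}1.7\times10^{11}&(\sin\delta<0),\\9\times10^{11}&(\sin\delta>0),\end{cases}\\
0.03\le\frac{k_{\min}}{\sqrt{|\sin\delta|}\ {\rm GeV}}&\le\begin{cases}0.43&(\sin\delta<0),\\1.9&(\sin\delta>0).\end{cases}
\end{aligned}}
\label{main}
\end{equation}
Exchanging $\mu$ and $\tau$ sends $\theta_{23}\to\pi/2-\theta_{23}$ and $\delta\to\delta+\pi$. The same result thus holds for $A_2$ near $\delta=0$, with the two signs of $\sin\delta$ interchanged.

We finally check that the resonances do not overlap on either side of Eq.~(\ref{main}). The widths are $\Gamma_I=M_Ih_{II}/(8\pi v^2)$. At points I and II, for $M$ below the upper bounds, $\Gamma_{2,3}/(M_3-M_2)<1.2\times10^{-4}$, independently of $\delta$.

For the lower bounds, note that the range of $r_{2,3}$ is compact. Away from the curve (\ref{curve}), the relative splittings stay finite as $\delta\to\pi$. Near the curve, a detuning adds to Eq.~(\ref{split}) in quadrature. Since $\beta>0.023$ and $Z<\zeta$, all relative splittings exceed $0.01|\sin\delta|$ for small $|\sin\delta|$. On the other hand, $h_{II}\le100k^2$, and $M\ge M_1\ge0.01k^2/m_3$. Any point violating either lower bound would therefore have $\Gamma_I/M_I<3\times10^{-4}|\sin\delta|$. It would lie in the domain where Eq.~(\ref{bound}) applies, and is thus excluded.

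As an example, point I at $\delta=\pi+10^{-4}$ succeeds with $M\lesssim1.7\times10^7$ GeV and $k\lesssim4.3$ MeV. At $\delta=\pi+10^{-7}$ it succeeds with $M\lesssim17$ TeV, $M_1\lesssim9$ TeV and $k\lesssim0.14$ MeV. The scaling ends when $M_1$ approaches the sphaleron freeze-out temperature. These solutions are tuned: $\delta$ must be nearly CP conserving, and $r_3$ must follow Eq.~(\ref{curve}) to a relative accuracy of order $|\sin\delta|$.

\section{Summary}

We have studied leptogenesis from all three right-handed neutrinos for two-zero textures of $M_{\rm R}$ with a diagonal $M_{\rm D}$. For $A_1$, $A_2$, $B_3$ and $B_4$, the self-energy asymmetries take the closed form (\ref{exact}), and the vertex asymmetries are bounded by low-energy data. A nonzero Jarlskog invariant keeps the heavy masses apart and limits the resonant enhancement. This leads to the bound (\ref{bound}), which needs no hierarchy. For $A_1$ with $\delta=4\pi/3$, it requires a heavy neutrino above $8.8\times10^8$ GeV to take part in leptogenesis.

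For $A_1$ near $\delta=\pi$ and $A_2$ near $\delta=0$, the lowest scale obeys $M_{\min}\propto|\sin\delta|$ and $k_{\min}\propto\sqrt{|\sin\delta|}$, up to the constants in Eq.~(\ref{main}). The threshold $k\gtrsim10$ GeV found from $N_1$ decays \cite{MXZ} is therefore not a constraint on the model. Within the same textures and the same range of $r_{2,3}$, the decays of $N_2$ and $N_3$ can lower it by almost five orders of magnitude. Conversely, a measurement of sizable CP violation would exclude these low-scale solutions.

The exponents in Eq.~(\ref{main}) are sharp, but the constants are not. For the favorable sign they leave a factor of about 50 in $M_{\min}$ and 14 in $k_{\min}$. The class $B_6$ is not covered, and we have not examined whether the bound is attained for $B_3$ and $B_4$. The bound also does not address overlapping resonances, which can occur for a strongly hierarchical $M_{\rm D}$, or asymmetries generated by oscillations during the production of the $N_I$ \cite{ARS}.

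\end{document}
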